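\documentclass[a4paper,11pt]{article}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\parskip \medskipamount

\title{Binary Space Partitions for Packings and Tilings by Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\maketitle

\begin{abstract}
Let $f_{d,k}(n)$ be the worst-case size of a smallest binary space partition for $n$ disjoint axis-parallel boxes of dimension at most $k$ in $\R^d$. Dumitrescu, Mitchell and Sharir found its order of magnitude for $k<d/2$, and for $d=4$, $k=2$. We determine it, up to logarithmic factors, for all fixed $d$ and $k$. The exponent of $n$ is the largest fractional covering number of an intersecting family on $d$ points whose sets have size at least $d-k$.

For boxes that form a tiling, the exponent was known to be at most $(d+1)/3$, while the best lower bound tended to the golden ratio. We show that it is $\sqrt d$, up to a factor of $O((\log d)^{3/2})$.
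\end{abstract}

\emph{Keywords: }Binary space partition, Box, Tiling, Intersecting family

\section{Introduction}

Any $n$ disjoint axis-parallel rectangles in the plane can be separated by successive straight cuts that create only $O(n)$ pieces. In three dimensions this fails: three interlaced bundles of rods, one parallel to each axis, force $\Omega(n^{3/2})$ pieces. Paterson and Yao~\cite{py} showed that no family of axis-parallel rectangles in $\R^3$ is worse.

To state the problem in general, let a \emph{box} in $\R^d$ be a product of $d$ sets, each a point or a bounded open interval. Its dimension is the number of intervals. A \emph{binary space partition}, or \emph{BSP}, is obtained from the single region $\R^d$ by repeatedly cutting one region with a hyperplane and replacing it by the two open parts. The final regions are its \emph{cells}, and their number is its \emph{size}. It is a BSP \emph{for} a family of disjoint boxes if no cell meets two of them. (One sometimes asks also that cells avoid all boxes of dimension less than $d$, which costs at most one more cut per cell.) For $1\le k\le d$, let $f_{d,k}(n)$ be the least size that suffices for every family of at most $n$ disjoint boxes of dimension at most $k$. Such partitions are a standard data structure in computer graphics and computational geometry, and are surveyed by T\'oth~\cite{toth}.

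Paterson and Yao~\cite{py} proved that the worst case for segments is $\Theta(n^{d/(d-1)})$ when $d\ge3$. Dumitrescu, Mitchell and Sharir~\cite{dms} extended this to
\[
 \Theta\big(n^{d/(d-k)}\big)\qquad\text{for } k<d/2,
\]
and their upper bound holds for every $k<d$. That bound makes no use of disjointness, however, and once $k\ge d/2$ it need not be sharp: for $d=4$ and $k=2$ they showed that the answer is $\Theta(n^{5/3})$. As far as we know, the exponent has remained open whenever $d\ge5$ and $k\ge d/2$. How much does disjointness save?

The same question has been studied for \emph{tilings}, that is, families of disjoint $d$-dimensional boxes whose closures fill a closed box. Write $g_d(n)$ for the least size that suffices for every tiling by at most $n$ boxes. Following work of Hershberger and Suri~\cite{hs}, it was shown by Hershberger, Suri and T\'oth~\cite{hst} that $g_d(n)=O(n^{(d+1)/3})$ for $d\ge3$. For axis-parallel cuts this is sharp when $d=3$, but the exponent in their lower bound tends only to $(1+\sqrt5)/2$ as $d\to\infty$. So these results allow the true exponent to be bounded, to be linear in $d$, or to be anything in between.

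Here we find the exponent of $f_{d,k}(n)$ for all $d$ and $k$. It is $d/(d-k)$ for all $k\le d-2\lceil\sqrt d\rceil$, and for full-dimensional boxes it is $9/5$, $2$ and $7/3$ in dimensions $5$, $6$ and $7$. We also show that the exponent for tilings lies between $c\sqrt d/(\log d)^{3/2}$ and $\sqrt d$. Our upper bounds use only axis-parallel cuts, and our lower bounds allow arbitrary hyperplanes.

Two gaps remain. Our bounds on $f_{d,k}(n)$ differ by a power of $\log n$, which the earlier results avoid in the cases that they cover. We also do not know whether the factor $(\log d)^{3/2}$ can be removed for tilings.

\section{Main Results}

Our proofs bear some resemblance to an argument of Leader and Tan~\cite{lt} on the Graham-Pollak problem for hypergraphs. They divide a vertex set into many classes and sort the edges by how they meet these classes. Most patterns are negligible. Each of the others is a product, in which savings accumulate over many factors while the single awkward factor is paid for just once.

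We need none of their results, but a similar way of counting appears twice below. For the upper bound, we cut a region into many pieces at a time and sort the boxes by how they meet it. A box whose pattern is unchanged earns a product of savings, and the other boxes are negligible. (The weighted choice of cuts is in the manner of Chan~\cite{chan}.) For tilings, the awkward factor is the space between the boxes, which is expensive to fill. In a product of many copies of a configuration, each tile needs the filling of only one copy, whereas a BSP has to deal with all of them.

Write $[d]=\{1,\ldots,d\}$. A non-empty family $\F$ of non-empty subsets of $[d]$ is \emph{admissible} if any two of its sets meet and each has size at least $d-k$. A \emph{fractional cover} of $\F$ is a choice of weights $\alpha_i\ge0$ with $\sum_{i\in S}\alpha_i\ge1$ for all $S\in\F$. A \emph{fractional matching} is a choice of weights $y_S\ge0$, for $S\in\F$, with $\sum_{S\ni i}y_S\le1$ for all $i$. By linear programming duality, the least total weight of a fractional cover equals the greatest total weight of a fractional matching. Let $\tau(d,k)$ be the maximum of this common value over all admissible $\F$. Implied constants may depend on $d$, unless we say otherwise.

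\begin{thm}\label{boxes}
Let $1\le k\le d$ be fixed, and let $\tau=\tau(d,k)$. Then
\[
 f_{d,k}(n)=\Omega\big((n/\log n)^{\tau}\big)\qquad\text{and}\qquad f_{d,k}(n)=O\big(n^{\tau}(\log n)^{d\tau}\big).
\]
\end{thm}

\begin{proof}
We begin with the upper bound. There are finitely many admissible families, and each has a rational optimal cover $\alpha$. So we may fix a power of two $R\ge2$ for which all the numbers $r_i=R^{\alpha_i}$ are integers. Thus for each admissible $\F$ we have positive integers $r_1,\ldots,r_d$ with
\begin{equation}\label{ri}
 \prod_{i=1}^d r_i\le R^\tau\qquad\text{and}\qquad \prod_{i\in S}r_i\ge R\quad\text{for all }S\in\F.
\end{equation}

Each of our regions will be a product $C=C_1\times\cdots\times C_d$ of open intervals, possibly unbounded. Suppose that the box $B=B_1\times\cdots\times B_d$ meets $C$. Let $E_i$ be the set of endpoints of $B_i$ lying in $C_i$, where a point counts as its own endpoint. The \emph{type} of $B$ in $C$ is $S=\{i:E_i\ne\emptyset\}$, and its \emph{corners} in $C$ are the elements of $\prod_{i\in S}E_i$. Note that $|S|\ge d-k$, and that $C_i\subseteq B_i$ for $i\notin S$. If two boxes meeting $C$ had disjoint types, then in each coordinate one of them would contain $C_i$ and the other would meet it, so the boxes would intersect. Hence, as long as $C$ meets at least two boxes, their types form an admissible family.

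Put $K=\lceil\log_2n\rceil$, give each corner of a box of type $S$ the mass $K^{|S|}$, and let $\Phi(C)$ be the total mass of the corners in $C$, summed over the boxes. Each box meeting $C$ contributes at least $1$, and $\Phi(\R^d)\le(2K)^dn$.

We cut in rounds. In each round, every region $C$ meeting at least two boxes is treated as follows. Take the integers $r_i$ belonging to its family of types, and start with the single piece $C$, which holds all the corners. For $i=1,\ldots,d$ in turn, and in each current piece, consider the corners held by that piece whose type contains $i$. Cut the piece at the weighted quantiles of their $i$th coordinates, so as to form at most $r_i$ open slabs, each containing at most a fraction $1/r_i$ of their mass. Each slab receives those of these corners whose $i$th coordinate lies inside it, with their masses multiplied by $r_i$. It also receives a copy of every corner held by the piece whose type does not contain $i$.

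No piece ever holds mass more than $\Phi(C)$, and by (\ref{ri}) the round ends with at most $R^\tau$ pieces. Let $C'$ be one of them. If a box has the same type in $C'$ as in $C$, then all its corners in $C'$ are held by $C'$, and by (\ref{ri}) their masses have been multiplied by at least $R$. Such boxes therefore contribute at most $\Phi(C)/R$ to $\Phi(C')$. Any other box meeting $C'$, of type $S$ in $C$ say, now has a strictly smaller type, and so contributes at most $2^dK^{|S|-1}$. It follows that
\[
 \Phi(C')\le\left(\frac1R+\frac{2^d}{K}\right)\Phi(C)\le \frac{e^{2^dR/K}}{R}\,\Phi(C).
\]
Let $A=e^{2^{d+1}R}$, and let $j$ be least such that $R^j\ge A(2K)^dn$. For large $n$ we have $j\le2K$, so every region produced in round $j$ has $\Phi\le1$ and meets at most one box. The number of cells is thus at most $R^{\tau j}\le(RA(2K)^dn)^\tau$, as required.

For the lower bound we use two known facts. Here $|X|$ denotes volume, and $\pi_S$ is the projection onto the coordinates in $S$.
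\begin{enumerate}[(A)]
\item If $X\subseteq(0,1)^d$ is open and $y$ is a fractional matching, then $|X|\le\prod_S|\pi_SX|^{y_S}$. This is the projection inequality of Finner~\cite{finner} and of Bollob\'as and Thomason~\cite{bt}. (It is usually stated with $\sum_{S\ni i}y_S=1$ for all $i$. We may reduce to that case by adding singletons, as $|\pi_{\{i\}}X|\le1$.)
\item For each $s$ there is a constant $A_s$ such that, with probability at least $1/2$, a sample of $m\ge2$ independent uniform points of $(0,1)^s$ has at least two points in every convex subset of $(0,1)^s$ of volume at least $A_s(\log m)/m$. This follows from the $\epsilon$-net theorem~\cite{behw,hw} applied to ellipsoids. Indeed, a convex set can be halved by a hyperplane, and by John's theorem each half contains an open ellipsoid with at least $s^{-s}$ times the volume of that half.
\end{enumerate}

Take an admissible $\F$ with a fractional matching $y$ of total weight $\tau$, and put $m=\lfloor n/2^d\rfloor$. For each $S\in\F$ independently, choose a sample $P_S$ of $m$ points in $(0,1)^S$. With positive probability, every sample has the property in (B) and all the coordinates chosen are distinct. Fix such samples, and consider the boxes
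\[
 \{p\}\times(0,1)^{[d]\setminus S},\qquad S\in\F,\ p\in P_S.
\]
There are at most $n$ of them, and they have dimension at most $k$. Any two are fixed at different values in some common coordinate, so their closures are disjoint. (In particular, they could be thickened to have dimension exactly $k$.)

Let $X$ be the intersection of $(0,1)^d$ with a cell of a BSP for these boxes. For each $S\in\F$, the convex set $\pi_SX$ contains at most one point of $P_S$, and so has volume $O((\log n)/n)$. By (A), we have $|X|=O(((\log n)/n)^\tau)$. The volumes of the sets $X$ sum to $1$, and the lower bound follows.
\end{proof}

The numbers $\tau(d,d)$ are familiar from the problem of covering all pairs of a large set by $d$ blocks. For $d=3,4,5,6,7$ they are $\frac32,\frac53,\frac95,2,\frac73$ (see Mills~\cite{mills}). Standard constructions give the following.

\begin{corollary}\label{values}
If $1\le k\le d-2\lceil\sqrt d\rceil$ then $f_{d,k}(n)=n^{d/(d-k)+o(1)}$. The exponent $\tau(d,d)$ of $f_{d,d}(n)$ is at most $\sqrt d$, and is asymptotic to $\sqrt d$ as $d\to\infty$.
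\end{corollary}

\begin{proof}
Suppose that a smallest set of an admissible family has size $s$. Its indicator function is a fractional cover, and so is the constant $1/s$. Hence some cover has weight $\min(s,d/s)$. This is at most $\sqrt d$, and it is at most $d/(d-k)$ if $k<d$.

Now let $q=\lceil\sqrt d\rceil$. If $d-k\ge2q$, extend $\{0,1,\ldots,q-1\}\cup\{q,2q,\ldots,q^2\}$ to a set of $d-k$ residues modulo $d$. Every residue is a difference of two of its elements, so its $d$ translates meet pairwise. Giving each translate weight $1/(d-k)$ shows that $\tau(d,k)\ge d/(d-k)$.

Finally, let $p$ be the largest prime with $p^2+p+1\le d$. The lines of a projective plane of order $p$, each with weight $1/(p+1)$, show that $\tau(d,d)>p=(1-o(1))\sqrt d$.
\end{proof}

We turn to tilings. No volume argument can work here, because the tiles themselves form a partition into $n$ convex sets. We must use the order in which the cuts are made, and we do this first in a discrete setting.

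Let $\Sigma$ be a finite alphabet with at least two letters. A \emph{subcube} of $\Sigma^N$ is the set of words having prescribed letters in certain positions. These positions form its \emph{support}, and their number is its \emph{width}. Suppose that a word is revealed one letter at a time: Asker names a new position, and Responder chooses the letter there. A partition of $\Sigma^N$ into subcubes is \emph{evasive} if Responder can ensure that, after $N-1$ answers, the words still possible do not all lie in one part.

The next construction alternates a product step with a step that uses pointers. This scheme, including the count in step (i) below, comes from the work of Ambainis, Kokainis and Kothari~\cite{akk} in query complexity, and the use of pointers goes back to G\"o\"os, Pitassi and Watson~\cite{gpw}. The examples in~\cite{akk} have far more positions than Asker needs to name. For us the number of positions will be the dimension, so we use a different pointer step, which wastes none.

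\begin{thm}\label{evasive}
Let $j\ge0$ and $N=(j+1)4^j$. Then, for some $\Sigma$, there is an evasive partition of $\Sigma^N$ into subcubes of width at most $(j+1)^22^{j+1}$.
\end{thm}

\begin{proof}
Call $(N,w,u,v)$ \emph{attainable} if, for every finite non-empty set $M$, there is an alphabet $\Sigma$ for which we have the following.
\begin{enumerate}[(a)]
\item A partition of $\Sigma^N$ into subcubes of width at most $w$. Some parts are \emph{labelled} with an element of $M$, and these have width at most $u$.
\item A family of subcubes of width at most $v$, called \emph{vetoes}, each disjoint from every labelled part. The vetoes may overlap, and need not be parts.
\item A strategy for the first $N-1$ answers, after which Responder can use the last answer to put the word in a part with any desired label, or else in a veto, as he chooses.
\end{enumerate}
Taking $|M|=2$ shows that an attainable quadruple yields an evasive partition of $\Sigma^N$ with widths at most $w$. Also, $(1,1,1,1)$ is attainable: let $\Sigma$ consist of $M$ and one extra letter, which is the veto. We claim that if $(N,w,u,v)$ is attainable then so are
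\[
 \text{(i)}\ \ (tN,\ w+(t-1)u,\ tu,\ v)\ \text{ for each }t\ge1,\qquad \text{(ii)}\ \ (2N,\ 2w+v,\ u+v,\ 2v).
\]

For (i), identify $M$ with a cyclic group, split the positions into $t$ classes of size $N$, and put a copy of the given structure on each. The new labelled parts are the products $P_1\times\cdots\times P_t$ of labelled parts, each carrying the sum of the labels. The other new parts are the sets
\[
 P_1\times\cdots\times P_l\times\Sigma^{(t-l)N},\qquad 1\le l\le t,
\]
where $P_1,\ldots,P_{l-1}$ are labelled parts and $P_l$ is an unlabelled part. This is a partition. Each part involves at most one unlabelled factor, so the widths are as claimed. A new veto is a veto in any one class, with no condition on the others.

Responder follows the given strategy in each class. Whenever a class is completed, other than the last one to be completed, he gives it the label $0$. His final answer can then produce any label, or a veto.

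For (ii), take two classes. On each, put the given structure whose labels are the pairs $(\mu,D)$ with $\mu\in M$, $D\subseteq[N]$ and $|D|\le v$. For each part $P$ with label $(\mu,D)$, and each veto $V$ with support $D$, declare $P\times V$ and $V\times P$ to be new parts with label $\mu$. These are pairwise disjoint: distinct old parts are disjoint, distinct vetoes with the same support are disjoint, and vetoes avoid labelled parts. The new vetoes are the products of two old vetoes, and they avoid all the new labelled parts.

To complete the partition, consider a product $P\times P'$ of old parts. If both or neither are labelled, then it avoids all the new labelled parts, and we take it as an unlabelled part. Suppose instead that just one is labelled, say $P$, with label $(\mu,D)$. The only new labelled parts that can meet $P\times P'$ have the form $P\times V$, where $V$ has support $D$. So if we split $P\times P'$ according to the letters in positions $D$ of the second class, then each piece either lies inside a new labelled part or avoids them all. We take the pieces of the latter kind as unlabelled parts. All parts have width at most $2w+v$.

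Responder again follows the given strategy in each class. He puts the first class to be completed in a veto, with support $D$ say. His final answer can give the other class the label $(\mu,D)$ for any $\mu$, or put it in a veto. This proves the claim.

It follows by induction that $(4^j,(j+1)^22^j,(j+1)2^j,2^j)$ is attainable for every $j$. Indeed, applying (ii) to this quadruple, and then (i) with $t=2$, gives
\[
 \Big(4^{j+1},\ \big(2(j+1)^2+j+3\big)2^j,\ (j+2)2^{j+1},\ 2^{j+1}\Big),
\]
and $2(j+1)^2+j+3\le2(j+2)^2$. Finally, we apply (i) to the $j$th quadruple with $t=j+1$. This multiplies the number of positions by $j+1$, and at most doubles the bound on the width.
\end{proof}

An axis-parallel cut is much like a question about one position. The work in the next proof lies in showing that sloping cuts are of no more use.

\begin{thm}\label{transfer}
Suppose that $\Sigma^d$ has an evasive partition into subcubes of width at most $w$. Then $g_d(n)=\Omega(n^{d/w})$, where the implied constant depends on the partition.
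\end{thm}

\begin{proof}
Let $\Sigma=\{0,\ldots,a-1\}$ and $L=a(5d^2)^d$. Given $m$, let $\delta>0$ be small in terms of $d$, $L$ and $m$, and let $K$ be an integer that is large in terms of all of these. On the $i$th axis, mark the integers $bK^i+y$ for $0\le b<m$ and $0\le y<L$, and give each the letter $y \bmod a$. Divide an open interval $I_i$ of this axis into $mL$ consecutive intervals, one for each marked integer $z$, so that the interval for $z$ has $[z,z+\frac12]$ in its interior. It receives the letter of $z$.

For each subcube in the partition, take all open boxes whose $i$th side is an interval with the prescribed letter if $i$ is in the support, and is $I_i$ otherwise. These boxes tile $I_1\times\cdots\times I_d$, and there are at most $a^d(mL)^w$ of them. So it is enough to show that every BSP for them has at least $m^d$ cells.

Suppose that some BSP has fewer cells, and hence fewer than $m^d$ cutting hyperplanes. Translate the $(mL)^d$ points with marked coordinates by a common vector $\xi\in[0,\frac12]^d$, and call the results \emph{grid points}. The vectors $\xi$ that bring a given point within $\delta$ of a given hyperplane have volume $O(\delta)$. So we may choose $\xi$ such that every grid point is further than $\delta$ from every cutting hyperplane.

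Each grid point spells a word, and grid points whose words lie in different parts belong to different cells. According to the values of $b$, the grid points fall into $m^d$ \emph{windows}, each a translate of $\{0,\ldots,L-1\}^d$. Say that a point $x$ of a window is \emph{enclosed in direction $i$} if each of the two rays from $x$ parallel to the $i$th axis contains a point of that window outside the cell of $x$. We claim that every window has a point that is enclosed in all $d$ directions.

For $J\subseteq[d]$, a \emph{$J$-cube of side $s$} is a subset of the window in which each coordinate in $J$ ranges over $s$ consecutive values and the others are fixed. We play as Asker against Responder's strategy. When $J$ is the set of positions not yet named, we shall have a $J$-cube $Q$ of side $a(5d^2)^{|J|}$, whose fixed coordinates spell the answers so far and whose points are enclosed in every direction outside $J$. Initially $Q$ is the whole window, and reaching $J=\emptyset$ will prove the claim.

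Suppose that $J\ne\emptyset$, and write the side of $Q$ as $5d^2s$, so that $s\ge a$. Any $J$-cube $Z\subseteq Q$ of side $s$ spells every word that is still possible, and so does not lie in one cell. Consider the last region of the BSP to contain all of $Z$, and let $h_0+\sum_l h_lx_l=0$ be the hyperplane that cuts it. The left-hand side takes both signs on $Z$. So if $i\in J$ is chosen with $|h_i|$ largest, then its absolute value is less than $ds|h_i|$ throughout $Z$. Hence, for $z\in Z$, the points $z\pm dse_i$ lie on opposite sides of the hyperplane, where $e_i$ is the $i$th unit vector. A cell containing both would contain $z$, but the cell of $z$ lies on one side. Thus
\begin{equation}\label{wall}
 \text{for each $z\in Z$, no cell contains both $z-dse_i$ and $z+dse_i$.}
\end{equation}
Call $i$ the \emph{direction} of $Z$.

For $p\in[d+1]^J$, let $Z_p$ be the $J$-cube of side $s$ whose least point is displaced from that of $Q$ by $(2p_l-1)ds$ in each coordinate $l\in J$. Assign to $p$ the line of $[d+1]^J$ that passes through $p$ in the direction of $Z_p$. There are only $|J|(d+1)^{|J|-1}<(d+1)^{|J|}$ axis-parallel lines, so one is assigned twice. This gives two cubes $Z$ and $Z+re_i$, both of direction $i$, with $r\ge2ds$.

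Let $x$ be any point of $Z+dse_i$. By (\ref{wall}) for $Z$, the cell of $x$ does not contain $x-2dse_i$. Nor does it contain $x+re_i$, since it would then contain $x+(r-2ds)e_i$ as well, contradicting (\ref{wall}) for $Z+re_i$. All these points lie in $Q$, because $(2d+2)ds+s\le5d^2s$. So every point of $Z+dse_i$ is enclosed in direction $i$. We now name position $i$, and take as the new $Q$ a slice of $Z+dse_i$ whose $i$th coordinate carries the letter that Responder chooses. This proves the claim.

As there are fewer cells than windows, some cell contains two points $x$ and $x'$ given by the claim for different windows. Let $i$ be the largest index in which these windows differ. Then
\[
 |x_i-x_i'|\ge K^i-L\qquad\text{and}\qquad |x_l-x_l'|\le mK^{i-1}+L\quad\text{for } l\ne i.
\]
Since $x$ is enclosed in direction $i$, there is a grid point $x+\lambda e_i$ outside its cell, where $|\lambda|<L$ and $\lambda$ has the sign of $x_i'-x_i$. As $K$ is large, the segment from $x$ to $x'$ passes within $\delta$ of this grid point. But the segment lies in the cell of $x$, and no cutting hyperplane comes within $\delta$ of a grid point. So $x+\lambda e_i$ lies in the cell of $x$, a contradiction.
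\end{proof}

The function $g_d(n)$ is non-decreasing in $d$, since we may multiply a tiling by an interval and restrict any BSP for the product to a generic slice. Given $d$, let $j$ be largest such that $(j+1)4^j\le d$. Theorems~\ref{evasive} and~\ref{transfer} then give $g_d(n)=\Omega(n^\beta)$, where
\[
 \beta=\frac{2^{j-1}}{j+1}\ge\frac{\sqrt d}{4(j+2)^{3/2}},
\]
the inequality holding because $d<(j+2)4^{j+1}$. Also $j\le\log_4d$, and $g_d(n)\le f_{d,d}(n)$. Together with Corollary~\ref{values}, this gives our result for tilings.

\begin{corollary}\label{tilings}
There is an absolute constant $c>0$ such that, for each fixed $d\ge2$ and all sufficiently large $n$,
\[
 n^{c\sqrt d/(\log d)^{3/2}}\le g_d(n)\le n^{\sqrt d+o(1)}.
\]
\end{corollary}

So the exponent in the problem of Hershberger, Suri and T\'oth~\cite{hst} grows as $d^{1/2+o(1)}$, and the upper bound $\tau(d,d)$ improves on their $(d+1)/3$ for every $d\ge5$.

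\end{document}
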